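\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal K}
\newcommand{\bo}{\bar\omega}

\title{A $(q,t)$-RSK correspondence and\\ the Macdonald analog of Borodin's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Langer proved Borodin's identity for cylindric plane partitions by a bijection and its Macdonald analog by algebra, and asked for a bijective proof of the latter. We give one, in the sense of probabilistic bijections, by constructing an explicit $(q,t)$ local rule for two horizontal strips of arbitrary size. The rule specializes to the $q$RS$t$ rule of Aigner and Frieden, to the $q$-RSK rule of Matveev and Petrov, and to the RSK and Burge rules. Its entries are non-negative when $t$ is a positive integer power of $q$. They can be negative for other parameters, and we show that this is unavoidable in a natural class of rules. An involution principle converts it into a rule which is non-negative for all $0<q,t<1$.

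\medskip\noindent\textbf{Keywords:} Cylindric partitions, Borodin's identity, Macdonald polynomials, RSK correspondence, growth diagrams, local rules, probabilistic bijections.
\end{abstract}

\section*{Introduction}

\subsection*{Summary of results}

Langer \cite[Chapter 4]{Lan} proved Borodin's identity \cite{Bor} by running Fomin's growth diagrams \cite{Fom} on a cylinder, with the RSK or the Burge local rule. Its Macdonald analog \cite[Chapter 5]{Lan}, which extends \cite{Oka,CSV}, was derived from the commutation relation for the Pieri operators. That chapter ends by asking for a bijective proof of the relation, and hence of the identity.

No weight preserving bijection exists, even for a single box, and the accepted substitute is a \emph{probabilistic bijection} \cite{BM,BP}. Local rules of this kind are known for $t=0$ \cite{MP} and for Hall--Littlewood polynomials \cite{BM}. For general $(q,t)$ they are known for single boxes \cite{AF} and for a horizontal strip against a vertical strip \cite{FS}. The case of two horizontal strips, which is the one needed here, is posed as an open problem in \cite{FS} and again in \cite{SV}.

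We have three results: an explicit local rule for this case, an analysis of its signs, and the resulting correspondence on the cylinder. The commutation relation is never assumed.

\subsection*{The local rule}

Let $(q)_n=(q;q)_n$ and $g_m=(t;q)_m/(q)_m$. For a box $s$ of $\lambda$ with arm $a$ and leg $l$ put $b_\lambda(s)=(1-q^at^{l+1})/(1-q^{a+1}t^l)$, and put $b_\lambda(s)=1$ for $s\notin\lambda$. If $\lambda/\mu$ is a horizontal strip occupying the set of columns $C$, its Pieri coefficients \cite[VI.6]{Mac} are:
\[
\varphi_{\lambda/\mu}=\prod_{s\text{ in a column of }C}\frac{b_\lambda(s)}{b_\mu(s)}\qquad\qquad
\psi_{\lambda/\mu}=\prod_{s\text{ in no column of }C}\frac{b_\mu(s)}{b_\lambda(s)}
\]
Fix partitions $\alpha,\beta$ and $k\ge0$. We consider two finite weighted sets.
\begin{itemize}
\item $\mathcal U_k$ consists of the $\lambda$ such that $\lambda/\alpha$ and $\lambda/\beta$ are horizontal strips and $|\lambda|=|\alpha\cup\beta|+k$. The weight is $w(\lambda)=\psi_{\lambda/\alpha}\varphi_{\lambda/\beta}$.
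\item $\mathcal D_k$ consists of the $(\mu,m)$ such that $\alpha/\mu$ and $\beta/\mu$ are horizontal strips, $m\geq0$ and $|\mu|-m=|\alpha\cap\beta|-k$. The weight is $w(\mu,m)=g_m\varphi_{\alpha/\mu}\psi_{\beta/\mu}$.
\end{itemize}
The commutation relation says that these sets have the same total weight.

A \emph{coupling} of two weighted sets is a matrix whose row sums and column sums are the given weights. Dividing by the weights gives \emph{forward} and \emph{backward probabilities}. This is a probabilistic bijection in the sense of \cite{AF,FS}, where signs are not prescribed. A \emph{local rule} is a coupling of $\mathcal D_k$ with $\mathcal U_k$ for every $\alpha,\beta,k$.

\begin{main}\label{A}
Formula \eqref{rule} defines a local rule $\K$ over $\mathbb Q(q,t)$, with no pole for $0<q,t<1$. Its probabilities are symmetric in $\alpha$ and $\beta$. Moreover:
\begin{enumerate}
\item[(a)] For $k\le1$ it is non-negative, and on single boxes it is the $q$RS$t$ rule of \cite{AF}.
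\item[(b)] It is non-negative when $0<q<1$ and $t=q^\theta$ with $\theta=1,2,3,\ldots$
\item[(c)] As $t\to0$ it tends to the row insertion rule of \cite{MP}, which at $q=0$ is the RSK rule.
\item[(d)] As $q=t\to\infty$ it tends to the Burge rule.
\end{enumerate}
\end{main}

\subsection*{Signs}

One would like $\K$ to be non-negative for all $0<q,t<1$. This is false. In $\K$, as in $q$RS$t$, a column in which nothing moves contributes a simple product factor. We call this the \emph{spectator property} (Section \ref{signs}).

\begin{main}\label{B}
\begin{enumerate}
\item[(a)] If $0<q,t<1$ and $t(1-q)^2>(1-t)(1-q^2t)$, then no rule with the spectator property is non-negative.
\item[(b)] There is a local rule over $\mathbb Q(q,t)$ which is non-negative for all $0<q,t<1$, equals $\K$ for $k\le1$, and has the same limit as $\K$ when $t\to0$.
\end{enumerate}
\end{main}

The rule in (b) is a terminating random algorithm built from $\K$. It has no product formula that we know of. Also, $\K$ does not reduce to the Hall--Littlewood rule of \cite{BM}, as was hoped for in \cite{FS}.

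\subsection*{Cylindric plane partitions}

Let $\pi$ be a binary string of length $T$ containing both letters, extended periodically. A \emph{cylindric plane partition} $\mathfrak c\in\mathrm{CPP}(\pi)$ is a $T$-periodic sequence of partitions $\mu^k$ for which the following Pieri coefficients are defined. Its weight and monomial are:
\[
W_{\mathfrak c}=\prod_{\substack{1\le k\le T\\ \pi_k=1}}\varphi_{\mu^k/\mu^{k-1}}\prod_{\substack{1\le k\le T\\ \pi_k=0}}\psi_{\mu^{k-1}/\mu^k}
\qquad\qquad z^{\mathfrak c}=\prod_{k=1}^Tz_k^{|\mu^k|}
\]
A \emph{box} of the cylindric diagram is a pair $i<j$ with $\pi_i=1$ and $\pi_j=0$, modulo translation by $T$. Put $z_{ij}=z_iz_{i+1}\cdots z_{j-1}$, with indices modulo $T$. Let $\gamma$ be a partition and $\mathfrak d$ a finitely supported labelling of the boxes by non-negative integers. The pair $(\gamma,\mathfrak d)$ has weight $\prod g_{\mathfrak d(i,j)}$ and monomial $(z_1\cdots z_T)^{|\gamma|}\prod z_{ij}^{\mathfrak d(i,j)}$.

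\begin{main}\label{C}
Each of the rules above gives a coupling, monomial by monomial, of $\mathrm{CPP}(\pi)$ with the pairs $(\gamma,\mathfrak d)$. It is non-negative whenever the rule is. Consequently:
\[
\sum_{\mathfrak c\in\mathrm{CPP}(\pi)}W_{\mathfrak c}\,z^{\mathfrak c}=\prod_{n\ge1}\frac1{1-(z_1\cdots z_T)^n}\prod_{\text{boxes }(i,j)}\frac{(tz_{ij};q)_\infty}{(z_{ij};q)_\infty}
\]
The two bijections of \cite{Lan} are the limits (c) and (d) of the coupling given by $\K$.
\end{main}

\subsection*{Outline}

Section \ref{partitions} rewrites the weights in terms of subsets of columns. Section \ref{kernel} constructs the rational function on which everything rests, and Section \ref{local} defines the rule. A reader who wants only the proof of the identity may go from there to Section \ref{bijection}. Section \ref{special} proves parts (a)--(d) of Theorem \ref{A}, and Section \ref{signs} proves Theorem \ref{B}.

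\section{Partitions}\label{partitions}

\subsection{Notation}

Until Section \ref{special} we take $0<q,t<1$ multiplicatively independent. The final formulas are rational in $q$ and $t$, so nothing is lost. Define:
\[
\omega(u,v)=\frac{u-qv}{u-v}\qquad \bo=\omega/q\qquad
h(u,v)=\bo(u,v)\,\omega(tv,u)=\frac{(u-qv)(u-tv/q)}{(u-v)(u-tv)}
\]
These functions are homogeneous of degree zero, and:
\begin{equation}\label{flip}
\omega(1/u,1/v)=\omega(v,u)\qquad\qquad h(1/u,1/v)=h(tu,v)=h(v,u)
\end{equation}
When the arguments are lists we take the product over all pairs.

\subsection{Pieri coefficients}

\begin{lemma}\label{pieri}
Let $\lambda/\mu$ be a horizontal strip occupying the columns $C$, and let $u_c=q^ct^{-\mu'_c}$. Then:
\[
\varphi_{\lambda/\mu}=\prod_{c\in C,\ d\notin C,\ d>c}h(u_c,u_d)\qquad\qquad
\psi_{\lambda/\mu}=\prod_{c\in C,\ d\notin C,\ d<c}h(u_c,u_d)
\]
\end{lemma}
\begin{proof}
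Put $f_a(l)=\prod_{j=0}^{l-1}(1-q^at^{j+1})/(1-q^{a+1}t^j)$. Grouping the boxes of column $c$ of a partition $\nu$ by arm length gives:
\[
\prod_{s\text{ in column }c}b_\nu(s)=\prod_{d>c}\frac{f_{d-c-1}(\nu'_c-\nu'_d)}{f_{d-c}(\nu'_c-\nu'_d)}
\]
Raising $\nu'_c-\nu'_d$ from $l$ to $l+1$ multiplies the $d$-th factor by $h(1,q^{d-c}t^l)$. From $\mu$ to $\lambda$ this difference goes up when $c\in C$ and $d\notin C$, which gives $\varphi$. It goes down when $c\notin C$ and $d\in C$, and then $\psi$ receives the factor $h(u_c,u_d/t)=h(u_d,u_c)$.
\end{proof}

\subsection{Free columns}

We may assume $|\alpha'_c-\beta'_c|\le1$ for all $c$, since otherwise $\mathcal U_k$ and $\mathcal D_k$ are empty. Call column $c$ \emph{free} if $\alpha'_c=\beta'_c$. Let $\Phi$ be the set of free columns and $e$ the number of other columns. Put:
\[
\xi_c=q^c\,t^{-\min(\alpha'_c,\beta'_c)}
\]
Inside a function, a set of columns stands for the list of its $\xi_c$.

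The free columns of height $r$ form \emph{block} $r$. It is the interval $\max(\alpha_{r+1},\beta_{r+1})<c\le\min(\alpha_r,\beta_r)$, and block $0$ is infinite. For free columns $c<d$:
\begin{equation}\label{ratio}
\xi_d/\xi_c=q^{d-c}\ \text{ within a block},\qquad \xi_d/\xi_c\le qt\ \text{ otherwise.}
\end{equation}
Call a set of free columns \emph{initial} (or \emph{final}) if it meets every block in an initial (or final) segment.

The columns of $\lambda$ and $\mu$ which are not free are forced. So $\lambda\in\mathcal U_k$ is encoded by the set $I$ of columns of $\lambda/(\alpha\cup\beta)$, an arbitrary initial set of size $k$. Likewise $(\mu,m)\in\mathcal D_k$ is encoded by the set $J$ of columns of $(\alpha\cap\beta)/\mu$, an arbitrary final set of size $k-m$ which avoids block $0$.

\begin{lemma}\label{weights}
With $\kappa=w(\alpha\cup\beta)$ we have $w(\lambda)=\kappa\,h(I,\Phi\setminus I)$ and $w(\mu,m)=\kappa\,g_m\,h(\Phi\setminus J,J)$.
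\end{lemma}
\begin{proof}
Apply Lemma \ref{pieri} and \eqref{flip} to each pair of columns. Free columns $c\in I$, $d\notin I$ contribute $h(\xi_c,\xi_d)$ to $w(\lambda)$. Free columns $c\in J$, $d\notin J$ contribute $h(t\xi_c,\xi_d)=h(\xi_d,\xi_c)$ to $w(\mu,m)$.

Now let $a$ be a column where $\alpha$ is longer, $b$ one where $\beta$ is longer, and $f$ a free column. The remaining factors are $h(\xi_a,\xi_f)$ for $a<f$, then $h(\xi_b,\xi_f)$ for $f<b$, and $h(\xi_a,\xi_b)h(\xi_b,\xi_a)$ for $a<b$. They are the same in both weights, whether or not $f$ belongs to $I$ or $J$.
\end{proof}

\section{The kernel}\label{kernel}

\subsection{Definition}

Let $x=(x_1,x')$ and $y$ be lists of $k$ variables, and let $y^j$ be $y$ without $y_j$. To each of the $2k$ points $v\in\{y_j,ty_j\}$ attach the following data:
\[
\begin{array}{c|ccc}
v&\varepsilon_v&f_v(z)&\eta_v\\ \hline
y_j&+1&\omega(z,y_j)&\omega(y_j,y^j)\\
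ty_j&-1&\omega(ty_j,z)&\omega(y^j,y_j)
\end{array}
\]
Set $Z_0=1$ and define recursively:
\begin{equation}\label{rec}
\boxed{Z_k(x|y)=\sum_v\frac{x_1}{x_1-v}\,c_v(x'|y)\qquad
c_v(x'|y)=\varepsilon_v(1-q)\,\eta_v\,Z_{k-1}(x'|y^j)\prod_{i>1}f_v(x_i)}
\end{equation}
For example, $Z_1(x|y)=(1-q)(1-t)xy/((x-y)(x-ty))$.

Fixing a function by such residues is Korepin's method \cite{Kor}. Functions of this shape also occur in shuffle algebras \cite{FHHSY} and as correlation functions of Drinfeld currents. We prove directly all that we use.

\subsection{Some lemmas}

\begin{lemma}\label{Z}
The function $Z_k$ has the following properties, and they determine it from $Z_{k-1}$.
\begin{enumerate}
\item[(Z1)] $Z_k\prod_{i,j}(x_i-y_j)(x_i-ty_j)$ is a polynomial, symmetric in $x$ and in $y$.
\item[(Z2)] $Z_k$ vanishes when any one variable tends to $0$ or $\infty$.
\item[(Z3)] $(1-v/x_1)Z_k\to c_v(x'|y)$ as $x_1\to v$.
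\end{enumerate}
Moreover $Z_k(x|y)=Z_k(ty|x)=Z_k(1/y\,|\,1/x)$.
\end{lemma}
\begin{proof}
Use induction on $k$, the case $k=1$ being clear. Property (Z3) and the symmetry in $y$ and in $x'$ are visible in \eqref{rec}. The poles at $y_j=y_l$ are at most simple, so by symmetry they cancel.

It remains for (Z1) to exchange $x_1$ and $x_2$. As a function of $x_2$, $Z_k$ vanishes at $0$ and $\infty$ by induction. So it suffices to compute $R=\lim_{x_2\to u}(1-u/x_2)$ for $u\in\{y_p,ty_p\}$. Put $x''=(x_3,\ldots,x_k)$ and:
\[
\rho=\varepsilon_u(1-q)\qquad \Lambda=\rho\,\eta_u\prod_{i>2}f_u(x_i)\qquad c'_v=c_v(x''|y^p)
\]
where $v$ runs over the points $y_j,ty_j$ with $j\ne p$. Then:
\[
R\,c_v(x'|y)=\Lambda f_u(v)\,c'_v\qquad\qquad R\,c_u(x'|y)=\rho\Lambda\sum_v\frac u{u-v}\,c'_v
\]
and the one remaining coefficient has no pole at $u$. The first formula uses that $f_v(u)$ times the factor of $\eta_v$ containing $y_p$ equals $f_u(v)$ times the factor of $\eta_u$ containing $y_j$. This is immediate in each of the four cases. Since $f_u(z)-\rho z/(z-u)$ is constant:
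\[
\frac{x_1f_u(v)}{x_1-v}+\frac{\rho\,x_1u}{(x_1-u)(u-v)}=\frac{x_1f_u(x_1)}{x_1-v}
\]
Hence $R\,Z_k=\Lambda f_u(x_1)Z_{k-1}(x_1,x''|y^p)=c_u(x_1,x''|y)$. This is what \eqref{rec} gives with $x_1$ and $x_2$ exchanged, which proves (Z1), and (Z2) for $x$.

As $y_1\to0$ or $\infty$, the terms of \eqref{rec} with $j\ne1$ vanish by induction. The two terms with $j=1$ vanish at $\infty$. At $0$ they cancel, since $\omega(z,0)=1$ and $\omega(0,z)=q$.

Uniqueness is the partial fraction expansion in $x_1$. Finally, both substitutions preserve (Z1) and (Z2). By \eqref{flip}, the first exchanges the two kinds of limit in (Z3) and the second preserves each.
\end{proof}

\begin{lemma}\label{izergin}
Write $Z^t$ to show the parameter, and let $\Delta$ be the Vandermonde product. Then:
\begin{align}
Z_k^q(x|y)&=(1-q)^{2k}\prod_ix_iy_i\prod_{i,j}(x_i-y_j)(x_i-qy_j)\left(\frac{\det\bigl[\frac1{(x_i-y_j)(x_i-qy_j)}\bigr]}{\Delta(x)\Delta(y)}\right)^2\label{square}\\
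Z^{st}(x|y)&=\sum Z^s(x^-|y^-)\,Z^t(x^+|sy^+)\,\omega(x^+,x^-)\,\omega(y^-,y^+)\label{conv}
\end{align}
The sum is over splittings $x=x^-\sqcup x^+$ and $y=y^-\sqcup y^+$ with $|x^-|=|y^-|$.
\end{lemma}
\begin{proof}
The determinant in \eqref{square} is Izergin's \cite{Ize}. Properties (Z1) and (Z2) follow by antisymmetry and degree. At $x_1=y_1$ and $x_1=qy_1$ only the $(1,1)$ entry is singular, and expanding along it gives (Z3).

The sum in \eqref{conv} is symmetric, so it has no pole at $x_i=x_j$ or $y_i=y_j$. Each term satisfies (Z2). The pole at $x_1=y_1$ comes from $Z^s$ and the pole at $x_1=sty_1$ from $Z^t$. By induction they satisfy (Z3). At $x_1=sy_1$, fix a splitting of the other variables. Adding $x_1,y_1$ to the minus lists or to the plus lists gives opposite residues, both carrying the factor:
\[
(1-q)\,\omega(sy_1,x^-)\,\omega(x^+,sy_1)\,\omega(y^-,y_1)\,\omega(y_1,y^+)
\]
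So there is no pole there.
\end{proof}

We shall mostly use the quotient $C_k(x|y)=Z_k(x|y)/\omega(x,y)$. It is a polynomial, divisible by $\prod x_iy_i$, over $\prod(x_i-qy_j)(x_i-ty_j)$. Property (Z3) becomes:
\begin{align}
C_k(u,x|u,y)&=C_{k-1}(x|y)\label{cancel}\\
\lim_{z\to tu}(1-tu/z)\,C_k(z,x|u,y)&=-(1-q)\,\frac{\omega(tu,x)\,\omega(y,u)}{\omega(tu,u)\,\omega(x,u)\,\omega(tu,y)}\,C_{k-1}(x|y)\label{pole}
\end{align}

\section{The local rule}\label{local}

\subsection{Finitely many columns}

Let $F$ be a finite set and let $\xi_c$, $c\in F$, be indeterminates. For $k$-subsets $I,J$ of $F$, with complements $I^c,J^c$, define:
\begin{equation}\label{KF}
\boxed{K_F(I,J)=\omega(I,I^c)\,\bo(J^c,J)\,C_k(I|J)}
\end{equation}

\begin{proposition}\label{marginals}
$\sum_IK_F(I,J)=h(J^c,J)$ and $\sum_JK_F(I,J)=h(I,I^c)$.
\end{proposition}

Summing once more gives Ruijsenaars' identity \cite{Rui}, of which this is a refinement.

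\begin{proof}
Inverting all the $\xi_c$ transposes $K_F$, by \eqref{flip} and Lemma \ref{Z}. So it is enough to prove the first formula, which reads:
\begin{equation}\label{toprove}
\sum_I\omega(I,I^c)\,C_k(I|J)=\omega(t\xi_J,J^c)
\end{equation}
Use induction on $|F|$. If $J=F$, both sides are $1$ by \eqref{cancel}. Otherwise pick $l\notin J$ and regard both sides as functions of $\xi_l$.

\emph{No pole at $\xi_l=\xi_c$.} With independent variables $y$ in place of $\xi_J$, the sum is symmetric in the $\xi_c$ and has at most simple poles there. So it has none, and this persists when $y=\xi_J$.

\emph{No pole at $\xi_l=q\xi_j$ for $j\in J$.} Only terms with $l\in I$ matter. If $j\in I$, then \eqref{cancel} removes $\xi_j$ from $C_k$. If $j\notin I$, then $\omega(I,I^c)$ cancels the pole.

\emph{The pole at $\xi_l=t\xi_j$.} For the same reason only terms with $l\in I$ and $j\notin I$ contribute. Put $F'=F\setminus\{l,j\}$, $I'=I\setminus l$ and $J'=J\setminus j$. By \eqref{pole}, the left side times $1-t\xi_j/\xi_l$ tends to:
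\[
-(1-q)\,\omega(t\xi_j,F'\setminus J')\,\omega(J',j)\sum_{I'}\omega(I',F'\setminus I')\,C_{k-1}(I'|J')
\]
By induction the sum is $\omega(t\xi_{J'},F'\setminus J')$. The right side has the same limit.

\emph{The value at $\xi_l=\infty$.} Terms with $l\in I$ vanish by (Z2). Each side becomes $q^k$ times the corresponding side for $F\setminus l$.

The difference of the two sides therefore has no poles and vanishes at infinity.
\end{proof}

Put $A=I\setminus J$, $B=J\setminus I$, $G=I\cap J$, $O=F\setminus(I\cup J)$ and $E=G\cup O$. By \eqref{cancel}:
\begin{equation}\label{reduced}
K_F(I,J)=q^{-k(|F|-k)}\,\omega(G,O)\,\omega(O,G)\,\omega(A,E)\,\omega(E,B)\,\omega(A,B)\,Z_{|A|}(A|B)
\end{equation}

Now take $F=F_N=\Phi\cap[1,N]$ with the $\xi_c$ of Section \ref{partitions}. If $c$ and $c+1$ lie in one block, then $\omega(\xi_{c+1},\xi_c)=0$. So \eqref{reduced} vanishes unless $I$ is initial and $J$ is final. For such sets, \eqref{ratio} gives:
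\begin{equation}\label{apart}
\xi_a/\xi_b>1\quad\text{or}\quad\xi_a/\xi_b\le qt\qquad\text{for all }a\in A,\ b\in B
\end{equation}
Indeed, if $b<a$ were in one block, then $a\in I$ would force $b\in I$.

\subsection{Definition of the local rule}

Let $C_k^{(m)}(x|y)$ be the value of $C_k(x|y,\epsilon_1,\ldots,\epsilon_m)/(\epsilon_1\cdots\epsilon_m)$ at $\epsilon=0$. For $\lambda$ and $(\mu,m)$ encoded by $I$ and $J$, define:
\begin{equation}\label{rule}
\boxed{\K(\lambda;\mu,m)=\kappa\;\frac{q^{m(e+|J|)+m(m+1)/2}}{(q)_m}\;\omega(I,\Phi\setminus I)\;\bo(\Phi\setminus J,J)\;C_k^{(m)}(I|J)}
\end{equation}
This is a rational function of $q$ and $t$, because for large $N$:
\begin{equation}\label{tails}
\prod_{l>N}\omega(u,\xi_l)=\frac u{u-q^{N+1}}\qquad\qquad\prod_{l>N}\bo(\xi_l,v)=\frac{v-q^N}v
\end{equation}
By \eqref{cancel} and \eqref{apart} it has no pole for $0<q,t<1$. Also $\K/\kappa$ is symmetric in $\alpha$ and $\beta$.

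\begin{proposition}
$\K$ is a coupling of $\mathcal D_k$ with $\mathcal U_k$.
\end{proposition}
\begin{proof}
We store $m$ at the far end of the first row, as in \cite{SV}. Put $J_N=J\cup\{N-m+1,\ldots,N\}$. For large $N$ this identifies $\mathcal D_k$ with the final $k$-subsets of $F_N$.

Let $c_0$ be the first column of block $0$, and let $j=N-m+r$ with $1\le r\le m$. As $N\to\infty$, telescoping gives:
\[
\prod_{l=c_0}^{N-m}h(\xi_l,\xi_j)\to\frac{1-tq^{r-1}}{1-q^r}\qquad\qquad
\xi_j\prod_{l=c_0}^{N-m}\bo(\xi_l,\xi_j)\to\frac{q^{c_0-1+r}}{1-q^r}
\]
For the other $c_0-1-e-|J|$ columns $l\notin J_N$ we have $h(\xi_l,\xi_j)\to1$ and $\bo(\xi_l,\xi_j)\to1/q$. Together with Lemma \ref{weights} this shows:
\[
\kappa K_{F_N}(I,J_N)\to\K(\lambda;\mu,m)\qquad\kappa\,h(I,I^c)\to w(\lambda)\qquad\kappa\,h(J_N^c,J_N)\to w(\mu,m)
\]
Now pass to the limit in Proposition \ref{marginals}.
\end{proof}

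\subsection{An example}\label{example}

Take $\alpha=\beta=(2)$, $\mu=(1)$ and $m=1$. Then $\xi_1=q/t$, $\xi_2=q^2/t$, $\xi_c=q^c$ for $c\ge3$, and $J=\{2\}$. The forward probabilities are:
\[
\begin{array}{c|c|c}
\lambda=(2,2)&\lambda=(3,1)&\lambda=(4)\\ \hline
\rule{0pt}{22pt}\dfrac{t(1-q)^2}{(1-t)(1-q^2t)}&\dfrac{(1-q)(1-2t+2q^2t-q^2t^2)}{(1-t)(1-q^3t)}&\dfrac{q(1-qt)^3}{(1-t)(1-q^2t)(1-q^3t)}
\end{array}
\]
The middle entry is negative for $t$ near $1$. In the Hall--Littlewood limit, where $q\to\infty$ and $t$ is replaced by $1/t$, it becomes $(1-2t)/(1-t)$. So this limit is not the non-negative rule of \cite{BM}.

\subsection{Bender--Knuth involution}

The same matrix gives the $(q,t)$-Bender--Knuth involution asked for in \cite{FS,SV}, again with signed entries. Fix $\rho\subseteq\lambda$ and consider the $\nu$ for which $\nu/\rho$ and $\lambda/\nu$ are horizontal strips. Let $F$ be the set of columns containing exactly one box of $\lambda/\rho$, with $\xi_c=q^ct^{-\rho'_c}$. Then $\nu$ is encoded by an initial set $I\subseteq F$.

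By Lemma \ref{pieri}, $\psi_{\lambda/\nu}\psi_{\nu/\rho}$ is a constant times $h(I,I^c)$. Indeed, a pair of columns not both in $F$ contributes a factor independent of $I$. So $K_F(I,F\setminus I')$ couples the sets $I$ of size $k$ with the sets $I'$ of size $|F|-k$. It is symmetric in $I$ and $I'$, because \eqref{reduced} is symmetric in $G$ and $O$.

\section{Special cases}\label{special}

By \eqref{ratio}, $\omega(\xi_c,\xi_d)\ge0$ for distinct free columns. So \eqref{reduced} is non-negative as soon as $Z(A|B)$ is.

\subsection{A single box}

By \eqref{apart} we have $Z_1(A|B)>0$, so $\K\ge0$ for $k\le1$. For $k=0$ there is nothing to choose. Let $\alpha=\beta$ and $k=1$. If $\nu/\rho$ is one box, in column $c$, put:
\[
a_{\nu/\rho}=\prod_{\text{row}}\frac{1-q^at^{l+1}}{1-q^{a+1}t^{l+1}}\prod_{\text{column}}\frac{1-q^{a+1}t^l}{1-q^{a+1}t^{l+1}}
\]
The products run over the boxes of $\rho$ in the row and the column of the new box, with arms and legs taken in $\rho$. With $u_d=q^dt^{-\rho'_d}$, telescoping gives $(1-q)\prod_{d\ne c}\omega(u_c,u_d)=q^{c-1}a_{\nu/\rho}$.

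Let $\lambda/\alpha$ lie in row $r$ and column $c$, and let $\alpha/\mu$ lie in row $r'$ and column $c'$. By \eqref{rule}, the forward probabilities from $(\alpha,1)$ and from $(\mu,0)$ are:
\[
t^{r-1}a_{\lambda/\alpha}\qquad\text{and}\qquad
t^{r-r'-1}\,\frac{a_{\lambda/\alpha}}{a_{\alpha/\mu}}\,\frac{(1-q)(1-t)}{(1-q^{c'-c}t^{r-r'})(1-q^{c'-c+1}t^{r-r'-1})}
\]
These are the formulas which define $q$RS$t$ \cite{AF}. This proves Theorem \ref{A}(a).

\subsection{The case $t=q^\theta$}

Suppose that the $x_i$ and $y_j$ are positive, that no ratio $x_i/x_j$ or $y_i/y_j$ with $i\neq j$ lies in $(q,1]$, and that no $x_i/y_j$ lies in $[q^\theta,1]$. We claim that $Z^{q^\theta}(x|y)\ge0$.

For $\theta=1$ this follows from \eqref{square}. For $\theta>1$ use \eqref{conv} with parameters $q$ and $q^{\theta-1}$. The factors $\omega$ are non-negative, and $(x^-|y^-)$ and $(x^+|qy^+)$ satisfy the hypotheses for $1$ and $\theta-1$.

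By \eqref{ratio} and \eqref{apart} the claim applies to $(A|B)$. Letting $N\to\infty$ proves Theorem \ref{A}(b).

\subsection{The case $t=0$}

\begin{lemma}\label{chain}
Let $T_p$, $p\in\mathbb Z$, be finite intervals of integers, almost all empty. When $T_p$ and $T_{p+1}$ are non-empty, suppose that $T_{p+1}$ lies to the left of $T_p$, with $d_p\ge0$ integers between them. Let $x$ list the $q^ct^{-r}$ with $c\in T_{2r+1}$ and $y$ those with $c\in T_{2r}$, and suppose $|x|=|y|$. Define $\nu_p$, zero for small $p$, by $|T_p|=\nu_{p-1}+\nu_p$, and put $\Pi=\sum_{p<p'}\nu_p\nu_{p'}$. If all $\nu_p\ge0$, then:
\[
\lim_{t\to0}Z(x|y)=q^\Pi\prod_pq^{\nu_p(\nu_p+d_p)}\frac{(q)_{d_p}\,(q)_{|T_p|}}{(q)_{\nu_p+d_p}\,(q)_{\nu_p}}
\]
Otherwise the limit is zero. (The value of $d_p$ is irrelevant when $\nu_p=0$.)
\end{lemma}
\begin{proof}
Let $p$ be minimal with $T_p\neq\emptyset$. The symmetry $Z(x|y)=Z(ty|x)$ shifts $p$ by one, so we may assume that $p$ is odd. Apply \eqref{rec} with $x_1$ the rightmost element of $T_p$.

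We have $\eta_{y_j}=0$ unless $y_j$ is leftmost in its interval, and $\eta_{ty_j}=0$ unless it is rightmost. So only configurations of intervals occur, and every $c_v$ has a finite limit by induction. The factor $x_1/(x_1-v)$ tends to zero unless $v=ty_j$ with $y_j$ from $T_{p+1}$. At most one term survives, and in it the coefficient of $Z_{k-1}$ tends to:
\[
(1-q)\cdot\frac{q^{d_p+\nu_p}}{1-q^{d_p+\nu_p}}\cdot\frac{1-q^{d_p+\nu_p}}{1-q^{d_p+1}}\cdot q^{|T_{p+2}|+|T_{p+4}|+\cdots}\cdot\frac{1-q^{|T_{p+1}|}}{1-q}
\]
The step lowers $\nu_p$, $|T_p|$ and $|T_{p+1}|$ by one and raises $d_p$ by one. Since $|T_{p+2}|+|T_{p+4}|+\cdots=\sum_{p'>p}\nu_{p'}$, the stated product obeys the same recursion. If $T_{p+1}$ is empty, then the limit is zero and $\nu_{p+1}<0$.
\end{proof}

Let $L_r$ be the length of block $r$ in $F_N$, and use a subscript $r$ for the part of a set in that block. The block consists of $A_r,E_r,B_r$ from left to right, and one of $G_r,O_r$ is empty. Apply Lemma \ref{chain} with $T_{2r}=B_r$ and $T_{2r+1}=A_r$. The gaps are $d_{2r}=|E_r|$ and $d_{2r-1}=\delta_r$, where $\delta_r=|\alpha_r-\beta_r|$. Write $\sigma_r=\nu_{2r}$ and $n_r=\nu_{2r-1}$.

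Consider the other factors of \eqref{reduced}. Pairs within block $r$ give $(q)_{L_r}/((q)_{|A_r|}(q)_{|E_r|}(q)_{|B_r|})$. For columns in different blocks, $\omega(\xi_c,\xi_d)$ tends to $q$ if $c$ has the smaller height, and to $1$ otherwise. The resulting exponents of $q$ are:
\begin{itemize}
\item $|G||O|$ from $\omega(G,O)\omega(O,G)$;
\item $\sum_r|E_r|(|A|-\sigma_r)$ from $\omega(A,E)\omega(E,B)$;
\item $\Pi+\sum n_r^2$ from $\omega(A,B)$, on expanding $|T_p|=\nu_{p-1}+\nu_p$.
\end{itemize}
Also $k(|F|-k)=|G||O|+|A||E|+|A|^2$ and $|A|^2=2\Pi+\sum\sigma_r^2+\sum n_r^2$. Putting $s_r=\sigma_r+|G_r|$ and collecting terms:
\begin{equation}\label{t0}
\lim_{t\to0}K_{F_N}=\prod_{r\ge0}\frac{(q)_{L_r}}{(q)_{s_r}(q)_{L_r-s_r-n_r-n_{r+1}}}\prod_{r\ge1}\frac{q^{n_r(n_r+\delta_r)}\,(q)_{\delta_r}}{(q)_{n_r}(q)_{n_r+\delta_r}}
\end{equation}
Here $1/(q)_n=0$ for $n<0$.

The limits $t\to0$ and $N\to\infty$ commute. Indeed $K_{F_N}(I,J_N)$ is a fixed rational function of $t$ and $q^N$, whose denominator is a power of $t$ times factors that do not vanish at $t=q^N=0$. By \eqref{t0} that power of $t$ cancels.

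In terms of partitions we have $n_0=0$, $s_0=m$, and for $r\geq1$:
\[
n_r+s_r=\min(\alpha_r,\beta_r)-\mu_r\qquad\qquad\lambda_r=\alpha_r+\beta_r-\mu_r-s_r+s_{r-1}
\]
So \eqref{t0} says that, given $(\mu,m)$, the $s_r$ are independent, and $s_r=s$ has probability proportional to:
\[
\frac{q^{(\alpha_r-\mu_r-s)(\beta_r-\mu_r-s)}}{(q)_s\,(q)_{\alpha_r-\mu_r-s}\,(q)_{\beta_r-\mu_r-s}\,(q)_{\mu_{r-1}-\alpha_r-\beta_r+\mu_r+s}}\qquad(\mu_0=\infty)
\]
This is the rule of \cite[Sections 6.1--6.2]{MP}, in the $q$-hypergeometric form given in \cite{Pei}. At $q=0$ it forces $n_r=0$, which is the RSK rule. This proves Theorem \ref{A}(c).

\subsection{The Burge rule}

Let $t=q\to\infty$. All weights are $1$, and the $\xi_c$ are increasing powers of $q$. For such powers, $\omega(u,v)\sim q$ if $u<v$. If $u>v$ then $\omega(u,v)=O(1)$, and $\omega(u,v)\sim1$ unless $u=qv$. Put $Z^*=Z\prod x_i/\prod y_j$.

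\begin{lemma}\label{dyck}
Let the $x_i,y_j$ be distinct integer powers of $q$, with no $x_i$ equal to a $qy_j$. Suppose that their increasing arrangement is a Dyck word: each initial segment has at least as many $y$'s as $x$'s. Then $Z_k^*\sim q^{k+a}$, where $a=\#\{(i,j):y_j<x_i\}$.
\end{lemma}
\begin{proof}
By (Z2) we have $\sum c_v=0$, so \eqref{rec} holds with $v/(x_1-v)$ in place of $x_1/(x_1-v)$. Hence:
\[
Z_k^*=(1-q)\sum_jZ^*_{k-1}(x'|y^j)\left[\frac{x_1\,\omega(x',y_j)\,\omega(y_j,y^j)}{x_1-y_j}-\frac{qx_1\,\omega(qy_j,x')\,\omega(y^j,y_j)}{x_1-qy_j}\right]
\]
Take $x_1$ to be the smallest $x$, and let $\ell\geq1$ be the number of $y$'s below it. Every $(x'|y^j)$ is again a Dyck word. Let $P$ count the elements of $x'$ below $y_j$ and $Q$ the $y$'s below $y_j$, so that $P\le Q$. By induction $Z^*_{k-1}\sim q^{a-\ell+P}$. Relative to $q^{k+a}$, the two terms indexed by $j$ are therefore:
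\[
O(q^{2P-Q-\ell})\,\frac{x_1}{x_1-y_j}\qquad\text{and}\qquad O(q^{Q+1-\ell})\,\frac{x_1}{x_1-qy_j}
\]
If $y_j>x_1$, then $y_j/x_1\ge q^{P+Q-\ell+1}$ and both tend to zero. If $y_j<x_1$, then $P=0$ and $Q\le\ell-1$, so only the second term with $Q=\ell-1$ can survive. It tends to $1$, because all larger $y$'s are at least $q^2y_j$.
\end{proof}

The lemma remains true if some initial $y$'s are zero. Replacing them by $q^{-M},q^{-2M},\ldots$ with $M$ large changes $Z^*$ by a negligible amount.

Choose $N$ beyond $I\cup J$ and split off the tails \eqref{tails} from \eqref{rule}. The tails and $(q)_m$ together contain $k+|J|+m=2k$ negative factors. The remaining factors are non-negative, by \eqref{square}. So $\K$ is doubly stochastic, and it suffices to show that the Burge entries tend to $1$.

The Burge rule \cite[Chapter 2]{Lan} is as follows. Start a counter at $m$ and read the free columns from left to right. A column of $J$ raises the counter. Any other column, if the counter is positive, joins $I$ and lowers it. Thus $I\cap J=\emptyset$, the lists $(I\,|\,J,0^m)$ form a Dyck word, and the counter is zero at each column of $O=F_N\setminus(I\cup J)$. For this pair:
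\[
\K\sim q^{-k-m(k+|O|)}\,\omega(I,O)\,\bo(O,J)\,\bo(I,J)\,Z^*_k(I\,|\,J,0^m)
\]
None of these factors vanishes, as $I$ is initial and $J$ is final. The counter condition gives $\omega(I,O)\bo(O,J)\sim q^{m|O|}$, and $\bo(I,J)\sim q^{mk-a}$. By Lemma \ref{dyck}, $\K\to1$. This completes the proof of Theorem \ref{A}.

\section{Signs}\label{signs}

\subsection{The spectator property}

By \eqref{KF} and \eqref{cancel}:
\begin{align}
K_F(I,J)&=\omega(I,c)\,\bo(c,J)\,K_{F\setminus c}(I,J)&&\text{if }c\notin I\cup J\label{S1}\\
K_F(I,J)&=\omega(c,I^c)\,\bo(J^c,c)\,K_{F\setminus c}(I\setminus c,J\setminus c)&&\text{if }c\in I\cap J\label{S2}
\end{align}
These two relations characterize $K$ among families with the sums of Proposition \ref{marginals}. By induction they fix every entry with $J\ne I^c$, and the sums then fix the rest.

We say that a local rule has the \emph{spectator property} if it is obtained, by the limit of Section \ref{local}, from couplings $K'_F$ on finite sets of columns which have these sums and satisfy \eqref{S1}. We do not require \eqref{S2}, nor any algebraic dependence on $q$ and $t$.

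\begin{proof}[Proof of Theorem \ref{B}(a)]
The inequality implies $t>q$, so all weights below are finite. Use the columns of Section \ref{example}, with $F=\{1,2,N\}$ and $I=\{1,2\}$. Since $K'_I(I,I)=1$, relation \eqref{S1} gives $K'_F(I,I)=K_F(I,I)$. Summing over $J$, the entries at $J=\{1,N\}$ and $J=\{2,N\}$ have the same total for $K'_F$ as for $K_F$.

Multiply by the factors \eqref{S1} for the columns $3,\ldots,N-1$, and let $N\to\infty$. These factors have the same limit for both sets $J$, up to the non-zero factor $\bo(\xi_1,\xi_2)^{-1}\bo(\xi_2,\xi_1)$ being absent: explicitly, for $j=1,2$ they differ only by $\prod_{l\ge3}\bo(\xi_l,\xi_j)$, which is positive by \eqref{tails}. The set $\{1,N\}$ is not final, so it has weight zero and does not encode any $(\mu,m)$. A non-negative coupling therefore vanishes there, as does $K$. Hence $K'_F(I,\{2,N\})=K_F(I,\{2,N\})$, and by \eqref{S1} the same holds on $F_N$. In the limit, the probability of going from $((1),1)$ to $(2,2)$ is:
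\[
\frac{t(1-q)^2}{(1-t)(1-q^2t)}>1
\]
This is impossible for non-negative couplings $K'$.
\end{proof}

Here, as the proof shows, non-negativity of such a rule means non-negativity of the couplings $K'_F$ which define it.

\subsection{Involution principle}

The following is a weighted form of the principle of Garsia and Milne \cite{GM}.

\begin{lemma}\label{GM}
Let $K=K^+-K^-$ be a coupling of finite sets with positive weights $a(x)$ and $b(y)$, where $K^\pm\ge0$. Put $r(x)=\sum_yK^+(x,y)$ and $s(y)=\sum_xK^+(x,y)$. Consider the following walk.
\begin{itemize}
\item From $x$, go to $y$ with probability $K^+(x,y)/r(x)$.
\item At $y$, stop with probability $b(y)/s(y)$, or go to $x'$ with probability $K^-(x',y)/s(y)$.
\end{itemize}
Then $a(x)$ times the probability that the walk from $x$ stops at $y$ is a non-negative coupling. It is rational in the data and equals $K$ when $K^-=0$.
\end{lemma}
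\begin{proof}
We have $s(y)=b(y)+\sum_xK^-(x,y)$, so these are probabilities, and the walk stops almost surely. This gives the sums $a(x)$. A path $x_0,y_0,\ldots,x_n,y_n$ contributes:
\[
a(x_0)\,b(y_n)\prod_{i=0}^n\frac{K^+(x_i,y_i)}{r(x_i)s(y_i)}\prod_{i=1}^nK^-(x_i,y_{i-1})
\]
This is also $b(y_n)$ times the probability of the reversed path, for the walk with the two sets exchanged. That gives the sums $b(y)$. The sum over paths is a convergent geometric series of matrices, hence rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(b)]
For $k\le1$ keep $\K$. For $k\ge2$ let $\K_0$ be the value of $\K$ at $t=0$, which is non-negative by \eqref{t0}, and put $D=\K-\K_0$. Apply Lemma \ref{GM} with the entrywise decomposition:
\[
K^+=\K_0+\frac{(D+2t)^2}{4t}\qquad\qquad K^-=t+\frac{D^2}{4t}
\]
Both parts are rational in $q,t$ and non-negative. Since $D=O(t)$, we have $K^-\to0$ as $t\to0$, while the weights have positive limits. So the new rule tends to $\K_0$.
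\end{proof}

One may instead take $K^\pm$ to be the positive and negative parts of $\K$. The resulting rule is only piecewise rational, but it equals $\K$ wherever $\K\ge0$, in particular at $t=q^\theta$.

\section{The bijection}\label{bijection}

We now prove Theorem \ref{C}. The diagrams are Langer's \cite[Chapter 4]{Lan}, with a random choice at each face.

\subsection{Moves}

View $\pi$ as a periodic row of letters, each remembering its original position, with $\mu^k$ in the gap after letter $k$. Suppose that a one $i$ immediately precedes a zero $j$, with $\beta,\lambda,\alpha$ in the gaps before, between and after them. The \emph{backward move} draws $(\mu,m)$ from the local rule, exchanges the two letters, replaces $\lambda$ by $\mu$, and labels the box $(i,j)$ by $m$. It acts in all periods at once. The \emph{forward move} draws $\lambda$ from $(\mu,m)$ and undoes the exchange.

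Make the backward moves in order of increasing $j-i$. When $(i,j)$ is reached, its letters are adjacent, because each letter originally between them has already passed one of them.

\subsection{Termination}

Let \emph{round} $r$ consist of the boxes with $(r-1)T<j-i<rT$. Every letter takes part in every round. Since $\mu\subseteq\alpha,\beta\subseteq\lambda$, a backward move lowers the total size in a period unless these four partitions are equal. If a whole round lowers nothing, the sequence is constant, and all later labels are zero.

Fix a monomial of degree $d$. After $d$ rounds, any $\mathfrak c$ with this monomial has become a constant sequence $\gamma$. Conversely, any pair $(\gamma,\mathfrak d)$ with this monomial has zero labels beyond round $d$. So we may start from the constant sequence $\gamma$ and make the forward moves of the first $d$ rounds in reverse order.

\subsection{The weight}

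To a gap in any intermediate word, associate $|\gamma|$ plus the sum of the labels of all pairs $(i,j)$ with the one $i$ to its left and the zero $j$ to its right. On the last word this number is $|\gamma|$. At each move it satisfies the same relation as the sizes, namely:
\[
|\lambda|+|\mu|=|\alpha|+|\beta|+m
\]
So it is the size of the partition in that gap. On the first word this says that $\mathfrak c$ and $(\gamma,\mathfrak d)$ have the same monomial.

A backward move replaces the factor $w(\lambda)$ of $W$ by $w(\mu,m)/g_m$, and $W=1$ on constant sequences. Hence for each sequence of moves:
\[
W_{\mathfrak c}\prod(\text{backward probabilities})=\prod g_{\mathfrak d(i,j)}\prod(\text{forward probabilities})
\]
Sum this quantity over the sequences joining $\mathfrak c$ to $(\gamma,\mathfrak d)$. The left side shows that the resulting matrix has sums $W_{\mathfrak c}$, and the right side that it has sums $\prod g_{\mathfrak d(i,j)}$. This is the required coupling.

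The identity follows from $\sum g_mz^m=(tz;q)_\infty/(z;q)_\infty$. In the limits (c) and (d), with $q=0$ in (c), each move is the deterministic one of \cite{Lan}. \qed

\medskip
The same moves on a finite word $1\cdots10\cdots0$, with empty partitions at both ends, couple matrices of weight $\prod g_{m_{ij}}$ with pairs of semistandard tableaux of weight $\psi_P\varphi_Q$. This is a $(q,t)$-RSK correspondence, and it proves Macdonald's Cauchy identity from the tableau formulas.

\section{Conclusion}

We have given a probabilistic bijection for the Macdonald commutation relation, and with it a single construction containing both the bijections and the $(q,t)$-identity of \cite{Lan}. Two questions remain.

The explicit rule is non-negative at $t=q,q^2,q^3,\ldots$ and at $t=0$. Is it non-negative for all $0\le t\le q<1$?

Is there a rule in closed form which is non-negative for all $0<q,t<1$ and also contains the rule of \cite{BM}? By Theorem \ref{B}(a), it cannot come from non-negative couplings with the spectator property.

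\end{document}
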